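\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\g{\mathfrak g}
\def\ML{\mathrm{ML}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the gap of loneliness for speeds of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lonely Runner Conjecture asserts that $n$ runners with positive integer speeds, starting from $0$ on $\R/\Z$, are at some time all at distance at least $1/(n+1)$ from $0$. For speeds at most $Cn$, with $C$ arbitrary, we show that every instance with very many runners simulates instances with any large prescribed number of runners. It follows that $n$ times the gap of loneliness converges, and that any smaller distance of order $1/n$ is achieved during a positive proportion of the time. In particular, if the conjecture holds for infinitely many $n$, then it holds up to a factor $1-o(1)$ for all $n$ and all speeds of linear size. We also construct sets of speeds, far from the known extremal ones, whose loneliness is at most $(10/9+o(1))/n$. Finally, we show that over $\F_2[T]$ the same construction beats the conjectured bound by a constant factor.
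\end{abstract}

\section{Introduction}

Let $\|x\|$ denote the distance from $x\in\R$ to the nearest integer. For a finite set $V$ of positive integers, set
\[
\ML(V):=\max_{t\in\R}\min_{v\in V}\|vt\|.
\]
The following conjecture goes back to Wills \cite{wills} and Cusick \cite{cusick}; see \cite{ps} for a survey.\\

\noindent{\bf Lonely Runner Conjecture.} {\em Every set $V$ of $n$ positive integers satisfies $\ML(V)\geq 1/(n+1)$.}\\

Equality holds for $V=\{1,\dots,n\}$. The conjecture is known for $n\leq14$ (see \cite{allikvere} and the references therein). The gap of loneliness is the infimum of $\ML(V)$ over sets of size $n$. The union bound shows that it is at least $1/(2n)$. This was improved by Tao \cite{tao} and Bedert \cite{bedert}, and then by a constant factor by Hu and Jing. The best bound reported for large $n$ is $0.561/n$ (see \cite[Section 1.1]{peng}).

The known extremal examples have small speeds, which makes the range $V\subset[1,Cn]$ a central case. Tao \cite{tao} proved the conjecture for $C=1.2$. For large $n$, Bohman and Peng \cite{bp} and Pomerance \cite{pomerance} reached $C=2-o(1)$. Peng \cite{peng} and Dumitru and Nacu \cite{dn}, concurrently with other work cited in \cite{peng}, recently reached $C=2+\epsilon$ for a small $\epsilon>0$. These proofs depend on $C$ being close to $2$ or smaller.

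In this range, the strong form of the conjecture proposed by Rifford \cite{rifford}, which asks for loneliness within a bounded number of rounds of the slowest runner, reduces to the usual form. Indeed, if $\min V\geq C$ then $t=1/(\min V+\max V)$ is a lonely time, and otherwise a whole period lasts fewer than $C$ rounds. So the question there is the size of the gap.

\begin{definition}
For $C\geq1$, we denote by $D_n(C)$ the minimum of $\ML(V)$ over all sets $V$ of $n$ integers in $[1,Cn]$.
\end{definition}

There is no evident relation between the problems for two very different values of $n$. In particular, we know of no product construction that preserves $n\cdot\ML(V)$. Our main result supplies such a relation for every $C$.

\begin{theorem}\label{THM1}
For every $C\geq1$, the limit
\[
\gamma(C):=\lim_{n\to\infty}nD_n(C)
\]
exists. Moreover, for every $\gamma'<\gamma(C)$ there is $c>0$ such that, for all large $n$ and every set $V$ of $n$ integers in $[1,Cn]$, the set
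\[
\bigl\{t\in[0,1]\,\big|\,\|vt\|\geq\gamma'/n\ \ \forall v\in V\bigr\}
\]
has Lebesgue measure at least $c$.
\end{theorem}

The second assertion says that, asymptotically, it is no easier to keep the static runner in company at almost all times than at all times. The first has the following immediate consequence.

\begin{corollary}
If the Lonely Runner Conjecture holds for infinitely many $n$, then for every $C\geq1$ we have $D_n(C)=(1-o(1))/n$ as $n\to\infty$. If instead $D_n(C)\leq(1-\epsilon)/n$ for some fixed $C$ and $\epsilon>0$ and infinitely many $n$, then the conjecture is false for every sufficiently large $n$.
\end{corollary}

For the asymptotic problem one may therefore assume that $n+1$ is prime, or a power of $2$, or belongs to any other infinite set. Theorem \ref{THM1} does not determine $\gamma(C)$. It proves neither the Lonely Runner Conjecture nor Rifford's strong form, and our argument gives no rate of convergence.

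Let us explain the idea. Given coprime integers $x,U$ and $\alpha\in[0,1)$, there is a time at which the runner of speed $kx+jU$ is located at $(k\alpha-j)/(x+\alpha U)$, for all integers $k,j$. Suppose that $U$ is much smaller than $x$, and that the membership of $kx+jU$ in $V$ does not depend on $j$ when $j$ is bounded. After magnification, $V$ then behaves near the origin like the much smaller set $\{k\mid kx\in V\}$ at time $\alpha$.

Szemer\'edi's theorem produces pairs $(x,U)$ with this independence property, but they need not be coprime. Moreover, the numbers $kx$ need not be typical for $V$. We resolve both difficulties with the inverse theorem for the Gowers norms \cite{gtz}. Our weights are modelled on those in the proof of Szemer\'edi's theorem by Green and Tao \cite{gtreg}, and our treatment of forms that are not translation invariant is close to that of Altman \cite{altman}. Convergence theorems of a similar flavour, for linear patterns in $\Z/p\Z$, are due to Croot \cite{croot} and to Candela and Sisask \cite{cs}.

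Our other two results indicate that the value of $\gamma(C)$ is a delicate arithmetic matter. We write $\nu_p$ for the $p$-adic valuation.

\begin{theorem}\label{THM2}
For an integer $N\geq2$, let $V_N$ be the set of integers $1\leq v<2N$ such that $\nu_2(v)$ is odd if and only if $3\mid v$. Then $\ML(V_N)\leq1/N$ and $n:=|V_N|=(10/9+o(1))N$. No dilate of $\{1,\dots,n\}$ contains more than $(3/5+o(1))n$ elements of $V_N$.
\end{theorem}

The set $V_8=\{1,4,5,6,7,11,13\}$ is one of the known sporadic tight instances (see \cite{gw}). Theorem \ref{THM2} places it in an infinite family. It also shows that stability theorems such as those of \cite{dn,peng} cannot extend beyond the distance $10/(9n)$.

In the function field model, the corresponding family does better than the standard one. For $\alpha\in\F_q((1/T))$, put $|\alpha|=q^{\deg\alpha}$ and let $\|\alpha\|$ be the distance from $\alpha$ to $\F_q[T]$. Chow and Rimani\'c \cite{cr} conjectured that for any family of fewer than $(q^{k+1}-1)/(q-1)$ nonzero polynomials $f$, some $\alpha$ satisfies $\|\alpha f\|\geq q^{-k}$ for all of them. A counterexample with thirteen polynomials for $q=2$, $k=3$ has been announced by Hu \cite{hu}. We show that the conjecture fails even asymptotically.

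\begin{theorem}\label{THM3}
Let $\mathcal F_k$ be the set of nonzero $f\in\F_2[T]$ with $\deg f\leq k+1$ and $\nu_T(f)\equiv\nu_{T+1}(f)\pmod3$. Then $|\mathcal F_k|=(6/7+o(1))\,2^{k+1}$, and for every $\alpha\in\F_2((1/T))$ some $f\in\mathcal F_k$ satisfies $\|\alpha f\|<2^{-k}$.
\end{theorem}

Section \ref{SECPrelim} collects the facts we need on nilsequences. Theorems \ref{THM1}, \ref{THM2} and \ref{THM3} are proved in Sections \ref{SEC1}, \ref{SEC2} and \ref{SEC3}. The last two proofs are elementary and independent of the rest.

\section{Preliminary results}\label{SECPrelim}

\subsection{Limits, graded groups and nilsequences}

We fix an integer $s\geq1$, a non-principal ultrafilter on an infinite set of indices $n$, and numbers $N=N_n\to\infty$. The symbol $\lim$ without subscript denotes the limit along the ultrafilter, and ``for most $n$'' refers to a set in the ultrafilter. An object is {\em fixed} if it does not depend on $n$.

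A {\em bounded function} is a uniformly bounded family of functions $f=f_n:[1,2N]\cap\Z\to\mathbb C$. We set
\[
\langle f,g\rangle:=\lim\frac1N\sum_{1\leq y\leq2N}f(y)\overline{g(y)},\qquad\|f\|_2:=\langle f,f\rangle^{1/2},\qquad\|f\|_U:=\lim\|f_n\|_{U^{s+1}[2N]},
\]
where $U^{s+1}$ is the Gowers norm.

A {\em graded group} is a connected, simply connected Lie group $G$ with Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, where $[\g_i,\g_j]\subset\g_{i+j}$ and $\g_i=0$ for $i>s$, equipped with a basis of homogeneous vectors that has rational structure constants. For $c\in\R$, the dilation $\delta_c$ is the endomorphism of $G$ acting on $\g_i$ as multiplication by $c^i$.

Let $\mathcal L$ be the $\Z$-span of the basis. By the Baker--Campbell--Hausdorff formula, $\Gamma=\exp(M\mathcal L)$ is a cocompact lattice whenever the integer $M$ is sufficiently divisible. We call such lattices {\em standard}. They satisfy $\delta_k\Gamma\subset\Gamma$ for all $k\in\Z$, and every lattice consisting of rational points contains one. All nilmanifolds carry their Haar probability measure.

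\begin{definition}
We denote by $\mathcal N$ the set of bounded functions $y\mapsto F(\delta_y(a)\Gamma)$, where the graded group $G$, the standard lattice $\Gamma$ and the continuous function $F$ on $G/\Gamma$ are fixed, while $a\in G$ may depend on $n$.
\end{definition}

By taking products of groups, we see that any continuous function of finitely many elements of $\mathcal N$ belongs to $\mathcal N$. We use three published results.

\begin{itemize}
\item[(A)] {\em The inverse theorem} \cite{gtz}. For $\beta>0$ there are $c>0$ and finitely many $s$-step nilmanifolds with the following property. Every $1$-bounded function on an interval with $U^{s+1}$ norm at least $\beta$ has correlation at least $c$ with a sequence $F(g^yx)$ on one of these nilmanifolds, where $|F|\leq1$ and the Lipschitz constant of $F$ is bounded in terms of $s$ and $\beta$.

\item[(B)] {\em The equidistribution theorem} (\cite[Theorem 8.6]{gtorb} and its erratum). Fix a filtered nilmanifold $G/\Gamma$, $d\geq1$ and $\beta>0$. Suppose that a polynomial sequence $g:\Z^d\to G$ is not $\beta$-equidistributed on $\{1,\dots,N'\}^d$, with $N'$ large. Then there is a nontrivial continuous homomorphism $\zeta:G\to\R$ with $\zeta(\Gamma)\subset\Z$, taken from a fixed finite set, such that for each multi-index $\alpha\neq0$ the coefficient of $\binom z\alpha$ in $\zeta(g(z))$ is within $O(N'^{-|\alpha|})$ of an integer.

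\item[(C)] {\em The generalized von Neumann inequality} \cite[Proposition 7.1]{gtlin}. Fix at most $s$ pairwise non-proportional nonzero vectors $\lambda_l\in\Z^2$, a residue class in $\Z^2$, and a box $P\subset\R^2$ on which $0<\lambda_l\cdot z<2$ for all $l$. For $1$-bounded functions $f_l$, the quantity $\lim N^{-2}\sum_z\prod_lf_l(\lambda_l\cdot z)$, summed over the points of the class in $NP$, tends to $0$ as $\min_l\|f_l\|_U\to0$.
\end{itemize}

\begin{lemma}\label{LEMapprox}
Let $f$ be a bounded function with values in $[0,1]$. There is a $\|\cdot\|_2$-Cauchy sequence $F_1,F_2,\dots\in\mathcal N$ with values in $[0,1]$ such that, as $i\to\infty$,
\[
\langle f-F_i,\phi\rangle\to0\quad\mbox{and}\quad\|(f-F_i)\phi\|_U\to0,
\]
uniformly over $\phi\in\mathcal N$ with $|\phi|\leq1$.
\end{lemma}

\begin{proof}
We first check that a $1$-bounded function $h$ with $\|h\|_U>\beta$ satisfies $|\langle h,\phi\rangle|\geq c$ for some $1$-bounded $\phi\in\mathcal N$, with $c$ as in (A). Apply (A) for most $n$. We may take the nilmanifold to be fixed. Write $x=x_0\Gamma$ with $x_0$ in a fixed compact set. After conjugating $g$ by $x_0$ and translating $F$, we may assume $x=\Gamma$. By the Arzel\`a--Ascoli theorem we may take $F$ to be fixed.

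Let $\mathfrak c_i$ be the lower central series of the Lie algebra. The graded algebra $\bigoplus_{i=1}^s\mathfrak c_i\,t^i$ maps rationally onto that algebra by setting $t=1$. The element $a=\exp((\log g)t)$ of the associated graded group satisfies $\delta_y(a)\mapsto g^y$, and some standard lattice maps into $\Gamma$. Hence $F(g^y\Gamma)$ belongs to $\mathcal N$.

Now choose $F_i\in\mathcal N$ such that $\|f-F_i\|_2$ tends to the distance $d$ from $f$ to the vector space $\mathcal N$. Taking real parts and truncating to $[0,1]$ does not increase $\|f-F_i\|_2$. The sequence is Cauchy by the parallelogram law, and
\[
|\langle f-F_i,\phi\rangle|^2\leq(\|f-F_i\|_2^2-d^2)\|\phi\|_2^2\qquad\forall\phi\in\mathcal N.
\]
This gives the first limit. Since $\mathcal N$ is closed under products and conjugation, the second follows from the first paragraph.
\end{proof}

\subsection{Generic elements}

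\begin{definition}
A real number $c$, depending on $n$, is {\em $i$-major} if for some fixed integer $D\geq1$ we have $\|Dc\|\leq DN^{-i}$ for most $n$. An element $a=\exp(X_1+\dots+X_s)$ of a graded group, with $X_i\in\g_i$, is {\em generic} if $\xi(X_i)$ is not $i$-major for any $i$ and any nonzero rational linear form $\xi$ on $\g_i$ that vanishes on $\g_i\cap[\g,\g]$.
\end{definition}

Being $i$-major is unaffected by multiplication by a fixed nonzero rational.

\begin{lemma}\label{LEMgeneric}
Given finitely many elements of $\mathcal N$, there are a fixed integer $q\geq1$, a fixed graded group $G$ with standard lattice $\Gamma$, and a generic $a\in G$, such that each of them has the form
\[
F\bigl(y/N,\ y\bmod q,\ \delta_y(a)\Gamma\bigr)+o(1)
\]
uniformly in $y$, with $F$ a fixed continuous function on $[0,2]\times\Z/q\Z\times G/\Gamma$.
\end{lemma}

\begin{proof}
Such a representation exists if genericity is not required. Choose one with $\dim G$ minimal, and suppose that $\xi(X_i)$ is $i$-major for some $\xi$ as in the definition. Extended by zero to the other $\g_j$, the form $\xi$ defines a homomorphism $G\to\R$. Its kernel $G'$ is a graded group.

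Write $\xi(X_i)=\kappa+\rho$ with $|\kappa|\leq N^{-i}$ and $D\rho\in\Z$, and choose a rational $Z\in\g_i$ with $\xi(Z)=1$. Then $a=\exp(\kappa Z)\,a'\exp(\rho Z)$ with $a'\in G'$, so that
\[
\delta_y(a)\Gamma=\exp\bigl((y/N)^i\,\kappa N^iZ\bigr)\ \delta_y(a')\ \exp(y^i\rho Z)\Gamma.
\]
Since $\kappa N^i$ converges along the ultrafilter, the first factor is a fixed continuous function of $y/N$, up to $o(1)$.

Take a positive integer $D'$ with $\exp(D'Z)\in\Gamma$. The class of $\rho$ modulo $D'$ is the same for most $n$. Hence $\exp(y^i\rho Z)\Gamma=e_y\Gamma$, where $e_y$ is a fixed rational element depending only on $y$ modulo $DD'$. Choose a standard lattice $\Gamma'$ of $G'$ contained in all the groups $e_y\Gamma e_y^{-1}$. We obtain a representation on $G'/\Gamma'$ with modulus $qDD'$, which contradicts minimality.
\end{proof}

\subsection{Equidistribution along linear forms}

Let $a\in G$ be generic and put $X=G/\Gamma$. Let $\mathcal P_i$ be the space of homogeneous polynomials of degree $i$ in $\lambda\in\R^d$. We denote by $G[d]$ the graded group with Lie algebra $\bigoplus_i\g_i\otimes\mathcal P_i$. Its elements are maps $p:\R^d\to G$, multiplied pointwise. Those with $p(\Z^d)\subset\Gamma$ form a cocompact lattice $\Gamma[d]$, and we put $Y_d=G[d]/\Gamma[d]$. Note that $Y_1=X$. For $z\in\Z^d$, let $a_z\in Y_d$ be the class of the map $\lambda\mapsto\delta_{\lambda\cdot z}(a)$.

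\begin{lemma}\label{LEMequi}
For fixed $\rho\in C_c(\R^d)$, $w\in C(Y_d)$, $q\geq1$ and $z_0\in\Z^d$, we have
\[
\lim\Bigl(\frac qN\Bigr)^d\sum_{z\equiv z_0\ (q)}\rho(z/N)\,w(a_z)=\int\rho\,\int w.
\]
\end{lemma}

\begin{proof}
It suffices to prove equidistribution on each set $z_1+q\{1,\dots,N'\}^d$ with $N'\asymp N$. If this fails, (B) provides a fixed homomorphism $\zeta$, which we view as a rational linear form on the Lie algebra of $G[d]$. Since $\mathcal P_j\mathcal P_k$ spans $\mathcal P_{j+k}$, this form vanishes on $(\g_i\cap[\g,\g])\otimes\mathcal P_i$ for each $i$.

Take the largest $i$ for which $\zeta$ does not vanish on $\g_i\otimes\mathcal P_i$, and a monomial $\lambda^\alpha$ of degree $i$ such that $\xi:=\zeta(\,\cdot\otimes\lambda^\alpha)\neq0$. The polynomial
\[
z\mapsto\sum_j\zeta\bigl(X_j\otimes(\lambda\cdot(z_1+qz))^j\bigr)
\]
has degree at most $i$, and its coefficient of $\binom z\alpha$ is $i!\,q^i\xi(X_i)$. By (B), $\xi(X_i)$ is $i$-major, a contradiction.
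\end{proof}

For $\lambda\in\Z^2\setminus\{0\}$, evaluation at $\lambda$ gives a map $\pi_\lambda:Y_2\to X$. The homomorphism $\iota:G\to G[2]$ defined by $\iota(g)(\lambda)=\delta_{\lambda_1}(g)$ maps $\Gamma$ into $\Gamma[2]$. It therefore induces a map $\iota:X\to Y_2$, and
\begin{equation}\label{EQiota}
\pi_{(b,j)}\circ\iota=\delta_b.
\end{equation}

Let $\rho\in C_c(\R^2)$ and $w\in C(Y_2)$ be probability densities. For a uniformly bounded family of functions $\Phi$ on $\Z^2$, we set
\begin{equation}\label{EQE}
\E\,\Phi:=\lim\frac{q^2}{N^2}\sum_{z\equiv(1,0)\ (q)}\rho(z/N)\,w(a_z)\,\Phi(z).
\end{equation}
The next lemma describes the distribution of a single linear form under $\E$. It is essential that $\phi$ be arbitrary.

\begin{lemma}\label{LEMmarg}
Let $\lambda=(b,j)\in\Z^2$ be primitive. Let $\rho_\lambda$ be the density of the image of $\rho$ under $z\mapsto\lambda\cdot z$, and $w_\lambda$ that of the image of $w$ under $\pi_\lambda$. Assume that $\rho_\lambda$ is supported in $(0,2)$. Then, for every bounded function $\phi$,
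\[
\E\,\phi(\lambda\cdot z)=\lim\frac qN\sum_{y\equiv b\ (q)}\rho_\lambda(y/N)\,w_\lambda(\delta_y(a)\Gamma)\,\phi(y).
\]
\end{lemma}

\begin{proof}
The group $GL_2(\Z)$ acts on $Y_2$ compatibly with $z\mapsto a_z$. After a change of variables we may thus assume that $\lambda=(1,0)$, with $z=(y,y')$ running over some residue class modulo $q$ whose first coordinate is $b$.

Let $H\subset G[2]$ be the kernel of evaluation at $(1,0)$. Since $\iota$ is a section of this evaluation that respects the lattices, the fibres of $\pi_\lambda$ are exactly the orbits of $H$. The function $w_\lambda$ is the average of $w$ over the fibres, so it is continuous. The function $w^0:=w-w_\lambda\circ\pi_\lambda$ is orthogonal to all $H$-invariant functions.

The contribution of $w_\lambda\circ\pi_\lambda$ to (\ref{EQE}) is the asserted expression. By the Cauchy--Schwarz inequality in $y$, the square of the contribution of $w^0$ is at most a constant times
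\[
\lim\frac1{N^3}\sum_{y,y',y''}\rho\Bigl(\frac{(y,y')}N\Bigr)\rho\Bigl(\frac{(y,y'')}N\Bigr)w^0(a_{(y,y')})\,w^0(a_{(y,y'')}).
\]
By Lemma \ref{LEMequi}, this is a multiple of $\int_{Y_3}w^0(p')w^0(p'')\,dp$, where $p'$ and $p''$ are the restrictions of $p$ to the planes $\lambda_3=0$ and $\lambda_2=0$.

Let $h\in H$ act on $Y_3$ through the map $(\lambda_1,\lambda_2,\lambda_3)\mapsto h(\lambda_1,\lambda_3)$. This action fixes $p'$ and translates $p''$ by $h$. Hence the conditional expectation of $w^0(p')$ given $p''$ is $H$-invariant, and the integral vanishes.
\end{proof}

\section{Proof of Theorem \ref{THM1}}\label{SEC1}

\subsection{A transfer principle for colourings}

The following proposition replaces a sequence of colourings of long intervals by one colouring of a fixed interval. The symbol $*$ marks points about which nothing is asserted.

\begin{proposition}\label{PROP}
Let $\mathcal C$ be a finite set, and let $\chi=\chi_n:[1,2N]\cap\Z\to\mathcal C$ be colourings. Fix a cost function $\kappa:\mathcal C\cup\{*\}\to[0,\infty)$, integers $B,Q\geq1$, and $\epsilon\in(0,1)$. For every sufficiently large fixed integer $K$, there is a map
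\[
\chi':\mathcal B:=\{1\leq b\leq K\mid\gcd(b,Q)=1\}\to\mathcal C\cup\{*\}
\]
with the following properties.
\begin{itemize}
\item[(i)] $\displaystyle\frac1K\sum_{b\in\mathcal B}\kappa(\chi'(b))\leq\epsilon+\bar\kappa$, where $\displaystyle\bar\kappa:=\lim\frac1N\sum_{y\leq2N,\ \gcd(y,Q)=1}\kappa(\chi(y))$.
\item[(ii)] Let $\lambda_l=(b_l,j_l)$ be at most $B$ distinct primitive vectors with $b_l\in\mathcal B$ and $\chi'(b_l)\neq*$. Then there is $c>0$ such that, for most $n$, at least $cN^2$ integer pairs $(x,u)$ satisfy
\[
\frac NK\leq x\leq(1+\epsilon)\frac NK,\quad0<Qu\leq\epsilon\frac NK,\quad\gcd(x,Qu)=1,\quad\chi(b_lx+j_lu)=\chi'(b_l)\ \ \forall l.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We take $s=B$, and choose $\theta\in(0,1)$ with $28B|\mathcal C|\kappa(*)\theta<\epsilon/2$.\\

\noindent{\em Step 1: a compact model.} For each colour $e\in\mathcal C$, let $f^e$ be the indicator function of $\{\chi=e\}$, and let $F_i^e$ be given by Lemma \ref{LEMapprox}. Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\theta]$ and to $0$ on $[2\theta,\infty)$. The functions $T_i^e:=\psi(F_i^e)\in\mathcal N$ form a Cauchy sequence. Fix $i_0$ such that
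\[
\|T_i^e-T_{i_0}^e\|_2\leq\theta\quad\mbox{and}\quad|\langle f^e-F^e_{i_0},T^e_{i_0}\rangle|\leq\theta\qquad\forall i\geq i_0,\ \forall e\in\mathcal C.
\]
Apply Lemma \ref{LEMgeneric} to the functions $T^e_{i_0}$. After enlarging $q$, we may assume $Q\mid q$.

Put $\Omega=[0,2]\times\Z/q\Z\times X$, and let $\mu$ be the product of Lebesgue measure with the two Haar probability measures. By Lemma \ref{LEMequi}, the points $P(y):=(y/N,\,y\bmod q,\,\delta_y(a)\Gamma)$ equidistribute in $\Omega$. Every bounded function $\phi$ therefore defines $\phi^\sharp\in L^\infty(\mu)$ by
\[
\int\phi^\sharp\,\overline\Phi\,d\mu=\langle\phi,\Phi\circ P\rangle\qquad\forall\Phi\in C(\Omega).
\]
The map $\phi\mapsto\phi^\sharp$ is positive and is a contraction in $L^2$. Set $p_e=(f^e)^\sharp$, so that $\sum_ep_e=1$ almost everywhere, and let $\tau_e$ be the $L^2$ limit of $(T_i^e)^\sharp$.

Up to $o(1)$, the function $T_{i_0}^e$ is a continuous function of $P$. Also $F^e_{i_0}T^e_{i_0}\leq2\theta$. Hence
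\begin{equation}\label{EQtau}
\int p_e\tau_e\,d\mu\leq\langle f^e,T^e_{i_0}\rangle+2\theta\leq\langle F^e_{i_0},T^e_{i_0}\rangle+3\theta\leq7\theta.
\end{equation}

\noindent{\em Step 2: definition of $\chi'$.} Call a colour $e$ admissible at $\omega\in\Omega$ if $\tau_e(\omega)<1/(4B)$, and declare $*$ admissible everywhere. Let $e(\omega)$ be an admissible symbol of least cost, with ties broken in a fixed order. Almost everywhere we have
\[
\kappa(e(\omega))\leq\sum_{e\in\mathcal C}p_e(\omega)\bigl(\kappa(e)+4B\kappa(*)\tau_e(\omega)\bigr).
\]
Let $\Omega'\subset\Omega$ be the part where the residue is coprime to $Q$. By (\ref{EQtau}),
\begin{equation}\label{EQcost}
\int_{\Omega'}\kappa(e(\omega))\,d\mu\leq\bar\kappa+\epsilon/2.
\end{equation}

For $\xi\in(1,1+\epsilon)$ and $x_0\in X$, put
\[
\omega_b:=\bigl(b\xi/K,\ b\bmod q,\ \delta_b(x_0)\bigr)\quad\mbox{and}\quad\chi'(b):=e(\omega_b).
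\]
Choose $\xi$, $x_0$ and $b\in\{1,\dots,K\}$ independently and uniformly. The map $\delta_b$ preserves Haar measure on $X$. So the law of $\omega_b$ has, at the point $(t,r,\cdot)$, the density
\[
\frac q\epsilon\sum\Bigl\{\frac1b\ \Big|\ b\equiv r\ (q),\ b\leq K,\ \frac{tK}{1+\epsilon}<b<tK\Bigr\}.
\]
As $K\to\infty$, this converges for $t>0$ to $\epsilon^{-1}\log^+\bigl((1+\epsilon)/\max(1,t)\bigr)$, which is a probability density bounded by $1$. By Scheff\'e's lemma the convergence holds in $L^1$. Thus, for large $K$, (\ref{EQcost}) shows that the left side of (i) has mean less than $\bar\kappa+\epsilon$. We fix such a $K$. Then (i) holds for a set of $(\xi,x_0)$ of positive measure.

For $\eta>0$, let $v\in(0,\eta)^2$ and $h\in G[2]$ be independent random variables with continuous compactly supported densities, where $h$ is within distance $\eta$ of the identity. Let $\lambda=(b,j)\in\Z^2$ with $1\leq b\leq K$, and let $e\in\mathcal C$. Since translations are continuous in $L^1$, we have, as $\eta\to0$,
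\begin{equation}\label{EQleb}
\mbox{mean over $(v,h)$ of }\ \tau_e\bigl(b\xi/K+\lambda\cdot v,\ b\bmod q,\ h(\lambda)\delta_b(x_0)\bigr)\ \longrightarrow\ \tau_e(\omega_b)
\end{equation}
in $L^1$ with respect to $(\xi,x_0)$. There are only countably many pairs $(\lambda,e)$. Hence, along some sequence $\eta\to0$, the convergence holds almost everywhere for all of them. We fix $(\xi,x_0)$ such that both this convergence and (i) hold.\\

\noindent{\em Step 3: a weight.} Let $\lambda_1,\dots,\lambda_L$ be as in (ii), and put $e_l=\chi'(b_l)$. Let $\rho$ be the density of $(\xi/K,0)+v$.

The image of the map $\Pi=(\pi_{\lambda_1},\dots,\pi_{\lambda_L}):Y_2\to X^L$ is a compact homogeneous space of $G[2]$. So the law of $\Pi(h\,\iota(x_0))$ has a continuous density $\Psi$ with respect to the invariant probability measure on this image. Set $w=\Psi\circ\Pi$. This is a probability density on $Y_2$. By (\ref{EQiota}), its image under $\pi_{\lambda_l}$ is the law of $h(\lambda_l)\delta_{b_l}(x_0)$. Define $\E$ by (\ref{EQE}), with $z=(x,u)$. Lemma \ref{LEMequi} gives $\E\,1=1$.

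We fix $\eta$ in our sequence so small that two conditions hold. First, whenever $z/N$ is in the support of $\rho$, the inequalities on $x,u$ in (ii) are satisfied and $0<\lambda_l\cdot z<2N$. Second, the left side of (\ref{EQleb}) is less than $1/(4B)$ for each pair $(\lambda_l,e_l)$. By Lemma \ref{LEMmarg}, that left side is the limit of $\E\,T_i^{e_l}(\lambda_l\cdot z)$ as $i\to\infty$. Therefore
\begin{equation}\label{EQsmall}
\sum_l\E\,T_i^{e_l}(\lambda_l\cdot z)\leq\frac14\qquad\mbox{for all large }i.
\end{equation}

\noindent{\em Step 4: counting.} Let $J(z)$ be the indicator of the event that no prime $p\leq P_0$ divides both $x$ and $u$. The weights are bounded, so we can fix $P_0$ such that the pairs with a common prime factor larger than $P_0$ have $\E$-mass at most $\theta^B/8$.

Since $x\equiv1\pmod q$, a common prime factor $p$ cannot divide $q$. For $p\nmid q$, Lemma \ref{LEMequi} shows that the pairs divisible by $p$ have mass $p^{-2}$. Thus $\E\,J\geq1-\sum_pp^{-2}>1/2$. As $T_i^e=1$ wherever $F_i^e\leq\theta$, we have pointwise
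\[
J(z)\prod_lF_i^{e_l}(\lambda_l\cdot z)\geq\theta^B\Bigl(J(z)-\sum_lT_i^{e_l}(\lambda_l\cdot z)\Bigr).
\]
By (\ref{EQsmall}), the left side has $\E$-mean at least $\theta^B/4$ for large $i$.

We claim that replacing each $F_i^{e_l}$ by $f^{e_l}$ changes this mean by an amount that tends to $0$ as $i\to\infty$. The function $J$ is periodic, and $\rho$ is a uniform limit of step functions. By the Stone--Weierstrass theorem, $w(a_z)$ is a uniform limit of finite sums of products $\prod_l\phi_l(\lambda_l\cdot z)$ with $\phi_l\in\mathcal N$. These approximations do not depend on $i$. The $\lambda_l$ are pairwise non-proportional, being distinct and primitive with $b_l>0$. After telescoping, each term is therefore of the form treated in (C), with one factor $(f^{e_l}-F_i^{e_l})\phi_l$. The claim follows from Lemma \ref{LEMapprox}.

Consequently, the pairs with $\gcd(x,u)=1$ and $\chi(\lambda_l\cdot z)=e_l$ for all $l$ have $\E$-mass at least $\theta^B/8$. They satisfy $\gcd(x,Q)=1$ because $Q\mid q$. Since the weights are bounded, (ii) follows.
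\end{proof}

\subsection{From many runners to fewer runners}

Put $\gamma=\limsup_{m\to\infty}mD_m(C)\in[1/2,1]$, and let $\gamma'<\gamma$. We prove the second assertion of Theorem \ref{THM1} with $\gamma$ in place of $\gamma(C)$. This gives $\liminf_nnD_n(C)\geq\gamma$, and hence the whole theorem.

Suppose that the assertion fails. Then, for infinitely many $n$, there are sets $V=V_n$ of $n$ integers in $[1,N]$, where $N:=Cn$, for which the measure in question tends to $0$. We take an ultrafilter on these indices, and fix $\epsilon\in(0,1/2)$ such that
\begin{equation}\label{EQeps}
\frac{\gamma-\epsilon}{(1+2\epsilon)(1+4C\epsilon)}\geq\gamma'+\epsilon.
\end{equation}

\paragraph{The smaller instance.} Let $B=\lceil2/\epsilon\rceil+2$. Call a positive integer smooth if it has no prime factor larger than $B$. Choose $\Sigma\geq B$ such that the reciprocals of the smooth integers larger than $\Sigma$ have sum at most $\epsilon$. Let $\mathcal S$ be the set of smooth integers up to $\Sigma$, and let $Q$ be their product. Every positive integer is uniquely of the form $\sigma b$ with $\sigma$ smooth and $\gcd(b,Q)=1$.

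We colour $y$ by the set
\[
\chi(y):=\{\sigma\in\mathcal S\mid\sigma y\in V\}.
\]
The cost of a colour is its cardinality, and $\kappa(*)=|\mathcal S|$. By uniqueness of the factorization, $\bar\kappa\leq1/C$.

Choose a fixed large $m$ with $mD_m(C)\geq\gamma-\epsilon$, and put $K=\lfloor m/(1/C+3\epsilon)\rfloor$. We may assume that $K\geq m/(1/C+4\epsilon)$ and that Proposition \ref{PROP} applies. Let $W$ be the set of $k=\sigma b\in[1,K]$ that satisfy at least one of the conditions
\[
k\leq\epsilon K,\qquad\sigma\notin\mathcal S,\qquad\chi'(b)=*,\qquad\sigma\in\chi'(b).
\]
By (i) we have $|W|\leq(1/C+3\epsilon)K\leq m$, and also $W\subset[1,Cm]$. Completing $W$ to a set of $m$ integers in $[1,Cm]$, we find $\alpha\in[0,1)$ with
\[
\|k\alpha\|\geq D:=D_m(C)\qquad\forall k\in W.
\]

Consider the set
\[
R:=\{(k,j)\in\Z^2\mid1\leq k\leq K,\ |k\alpha-j|<D\}.
\]
If $(k,j)\in R$, then $k\notin W$. If two distinct elements $(k,j),(k',j')$ of $R$ give values $k\alpha-j$ and $k'\alpha-j'$ of the same sign, then $k\neq k'$ and $\|(k-k')\alpha\|<D$. This forces $|k-k'|>\epsilon K$. Hence $|R|\leq B$.

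Each element of $R$ has the form $d\,(k_0,j_0)$ with $(k_0,j_0)\in R$ primitive. All the smaller positive multiples of $(k_0,j_0)$ belong to $R$, so $d\leq B$ and $d$ is smooth. Write $k_0=\sigma b$. As $dk_0\notin W$, we have
\begin{equation}\label{EQhole}
\chi'(b)\neq*\quad\mbox{and}\quad d\sigma\in\mathcal S\setminus\chi'(b).
\end{equation}
The vectors $(b,\,j_0Q/\sigma)$ attached to the primitive elements of $R$ are primitive and distinct. We apply (ii) to them and write $U=Qu$. Since
\[
d(k_0x+j_0U)=d\sigma\bigl(bx+(j_0Q/\sigma)u\bigr),
\]
we infer from (\ref{EQhole}) that, for most $n$, at least $cN^2$ coprime pairs $(x,U)$ satisfy
\begin{equation}\label{EQpairs}
\frac NK\leq x\leq(1+\epsilon)\frac NK,\qquad0<U\leq\epsilon\frac NK,\qquad kx+jU\notin V\quad\forall(k,j)\in R.
\end{equation}

\paragraph{Lonely times for $V$.} For such a pair, let $\bar x\in[0,U)$ be the inverse of $x$ modulo $U$, and set
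\[
t:=\frac{\bar x}U-\frac1{U(x+\alpha U)}.
\]
For all integers $k,j$, we have
\[
(kx+jU)\,t\equiv\frac kU-\frac{kx+jU}{U(x+\alpha U)}=\frac{k\alpha-j}{x+\alpha U}\pmod1.
\]
Every $v\in V$ can be written as $kx+jU$. Adding $(U,-x)$ to $(k,j)$ leaves $v$ unchanged and increases the last fraction by $1$. So we can choose the representation in such a way that $|k\alpha-j|=(x+\alpha U)\|vt\|$.

Suppose that this number is less than $D$. Then
\[
|v-k(x+\alpha U)|=U|k\alpha-j|<x.
\]
Since $1\leq v\leq N\leq Kx$, this gives $0\leq k\leq K$. The case $k=0$ would force $j=0$ and $v=0$. Thus $(k,j)\in R$, contrary to (\ref{EQpairs}). Using (\ref{EQeps}), we conclude that
\[
\|vt\|\geq\frac D{x+\alpha U}\geq\frac{DK}{(1+2\epsilon)Cn}\geq\frac{\gamma'+\epsilon}n\qquad\forall v\in V.
\]
At every time within $\epsilon/(nN)$ of $t$, all the runners are therefore at distance at least $\gamma'/n$ from the origin.

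\paragraph{End of the proof.} At most $cN^2/2$ of our pairs have $U\leq cN/4$, and we discard them. Here the implied constants are fixed. For the remaining pairs we have $t=\bar x/U+O(N^{-2})$, and each reduced fraction $\bar x/U$ comes from $O(1)$ pairs. Distinct fractions are at least $N^{-2}$ apart in $\R/\Z$.

We thus obtain at least $cN^2/2$ intervals of length $2C\epsilon N^{-2}$ whose overlap is bounded. For most $n$, their union has measure bounded below by a fixed positive constant. This contradicts the choice of the sets $V_n$. \qed

\section{Proof of Theorem \ref{THM2}}\label{SEC2}

The set $V_N$ contains every $v<2N$ coprime to $6$, and it contains exactly one of $q$ and $2q$ for each $q<N$. Let $t\in\R$. By Dirichlet's theorem, there are coprime integers $a,q$ with $1\leq q<N$ and $z:=N|qt-a|\leq1$. If $q\in V_N$ or $z\leq1/2$, then one of the speeds $q,2q$ belongs to $V_N$ and is within $1/N$ of the origin.

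Otherwise $\gcd(q,6)>1$ and $z>1/2$. After changing the sign of $t$ if necessary, we have $qt-a=-z/N$. The interval
\[
\Bigl[\frac{N-q}z,\ \frac{N-q}z+2q\Bigr)\subset(0,2N)
\]
contains two consecutive solutions $x$ of $ax\equiv1\pmod q$. Both satisfy $|N-xz|\leq q$, and hence
\[
\|xt\|\leq\frac{|N-xz|}{qN}\leq\frac1N.
\]
One of the primes $2,3$ divides $q$, and so divides neither solution. The other prime divides at most one solution. Therefore one solution is coprime to $6$ and belongs to $V_N$. This proves $\ML(V_N)\leq1/N$.

The integers with even $2$-adic valuation have density $2/3$. So the condition defining $V_N$ has density $\frac23\cdot\frac23+\frac13\cdot\frac13=\frac59$, which gives $n=(10/9+o(1))N$.

Finally, the positive integers in a dilate of $\{1,\dots,n\}$ either all lie in $[1,n]$ or are all divisible by some prime $p$. The set $V_N$ has $(5/9+o(1))n$ elements in $[1,n]$ and $(2/5+o(1))n$ even elements. For $p\geq3$, it has at most $2N/3=(3/5+o(1))n$ multiples of $p$. \qed

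\section{Proof of Theorem \ref{THM3}}\label{SEC3}

The polynomials with $\nu_T=b$ and $\nu_{T+1}=c$ have density $2^{-b-c-2}$. Summing over $b\equiv c\pmod3$ gives
\[
(4/7)^2+(2/7)^2+(1/7)^2=3/7.
\]
Thus $|\mathcal F_k|=(3/7+o(1))2^{k+2}$, as asserted.

Fix $\alpha$. The inequality $\|\alpha f\|\leq2^{-k-1}$ imposes $k$ linear conditions on $f$. So it has three distinct nonzero solutions $f,g,f+g$ of degree at most $k+1$. We distinguish two cases.\\

\noindent Case 1: neither $T$ nor $T+1$ divides both $f$ and $g$.\\
Each of these two primes divides at most one of $f,g,f+g$. Hence one of the three polynomials is divisible by neither prime, and it belongs to $\mathcal F_k$.\\

\noindent Case 2: one of $T$ and $T+1$ divides both $f$ and $g$.\\
Write $\alpha f=a+e$ and $\alpha g=b+e'$, with $a,b\in\F_2[T]$ and $|e|,|e'|\leq2^{-k-1}$. The polynomial $ag-bf=fe'-ge$ has absolute value at most $1$ and is divisible by a linear polynomial, so it vanishes. Write $a/f=b/g=r/h$ in lowest terms. Then $f$ and $g$ are distinct multiples of $h$, so one of them has degree larger than $\deg h$. It follows that $\deg h\leq k$ and $|\alpha h-r|\leq2^{-k-2}$.

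Consequently $h$, $Th$ and $(T+1)h$ are all solutions of degree at most $k+1$. The quantity $\nu_T-\nu_{T+1}$ takes three consecutive values on them, so one of them belongs to $\mathcal F_k$. \qed

\end{document}
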